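\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\fD{\mathfrak{D}}
\def\fl{\mathfrak{l}}
\def\rA{\mathbf{A}}
\def\rB{\mathbf{B}}
\def\rC{\mathbf{C}}
\def\rR{\mathbf{R}}
\def\rZ{\mathbf{Z}}
\def\dT{d_{\mathrm T}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\allowdisplaybreaks

\title[Deformed operator means]{Deformed operator means of probability measures with unbounded support}
\author{Claude}
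\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an operator mean of probability measures on the positive invertible operators, and let $\sigma$ be a Kubo-Ando mean with non-constant representing function $f$. Hiai and Lim proved that $X=M(X\sigma\mu)$ is uniquely solvable when $\mu$ has bounded support. We extend $M$ to the largest class of measures on which it obeys dominated convergence, and we solve the equation whenever its right-hand side is defined in this sense. The solution is unique if $M$ is concave, hence for every congruence invariant $M$ on an infinite-dimensional space. It is unique for all $M$ if and only if $\inf_x xf'(x)/f(x)>0$. We also prove that every operator mean is continuous in the strong operator topology, answering a question of Hiai and Lim, and we determine which generalized Karcher equations are solvable for all weakly integrable measures.
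\end{abstract}

\maketitle

\section{Introduction}

Let $\bP$ be the cone of positive invertible operators on a Hilbert space $\cH$. The means of Kubo and Ando \cite{KA} are the operations
$$
X\sigma A=X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2},\qquad X,A\in\bP,
$$
where $f$ is positive and operator monotone with $f(1)=1$. Many means of more than two operators are defined by nonlinear equations of a related form. Examples are the power means and the Karcher mean \cite{LP,LL}, and P\'alfia's generalized Karcher means \cite{Pa} of a probability measure $\mu$. The latter solve
\begin{equation}\label{F-1.1}
\int_\bP g(X^{-1/2}AX^{-1/2})\,d\mu(A)=0
\end{equation}
for an operator monotone $g$ with $g(1)=0$. Hiai and Lim \cite{HL} gave axioms for an operator mean $M$ of boundedly supported measures and, extending the $n$-variable construction of \cite{HSW}, studied the equation
\begin{equation}\label{F-1.2}
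X=M(X\sigma\mu).
\end{equation}
Their main theorem \cite[Theorem 3.1]{HL} says that, for non-constant $f$, it has a unique solution $M_\sigma(\mu)$, that this solution separates subsolutions from supersolutions, and that $M_\sigma$ is again an operator mean.

Bounded support enters their proof twice. It supplies the order interval in which the solution is found, and it supplies the uniform gap on which uniqueness rests. For unbounded support, the results known to us concern equations of integral type. Lim and P\'alfia \cite{LP2} solved \eqref{F-1.1} for $g=\log$ and measures with finite first moment. L\'eka and P\'alfia \cite[Theorem 6.5]{LeP} (see also \cite[Section 4]{LeP2}) solved it for every $g$ under the Bochner condition $\int\|g(A)\|\,d\mu(A)<\infty$, by means of contracting flows. This covers \eqref{F-1.2} when $M$ is itself a generalized Karcher mean. Our aim is to treat \eqref{F-1.2} for arbitrary $M$ and for every $\mu$ for which it is defined.

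In Section 2 we attach to $M$ its class $\cP_M$ of integrable measures. This is the largest solid class to which $M$ extends with a dominated convergence theorem in the operator norm.

Section 3 contains the main theorem (Theorem \ref{T-main}). Equation \eqref{F-1.2} has a solution as soon as $I\sigma\mu\in\cP_M$. If $M$ is concave, or if $\inf_xxf'(x)/f(x)>0$, then the solution is unique, the comparison principle holds, the iteration converges in norm from every starting point, and
$$
I\sigma\mu\in\cP_M\ \implies\ \mu\in\cP_{M_\sigma}.
$$
The monotone continuity axiom of \cite{HL} is not used for this, even when the support is bounded.

In Section 4 we show that this axiom already implies full continuity in the strong operator topology (Theorem \ref{T-SOT}). This answers, for all operator means, the problem that closes \cite[Section 5]{HL}, which goes back to \cite[Section 8]{LL}. We then show that when $\dim\cH=\infty$, congruence invariance implies the continuity axiom, concavity, and an explicit integrability criterion (Theorem \ref{T-cong}).

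In Section 5 we prove that \eqref{F-1.1} has at most one solution under weak integrability alone, and we find all $g$ for which weak integrability also gives existence. We also compute $\cP_M$ exactly for all the derived means of \cite{HL}. For these the implication above is an equivalence. Section 6 shows by examples that the hypotheses of the main theorem cannot be omitted, and it records two questions that we leave open.

\section{Definitions}

Throughout, $\cH$ is separable, SOT denotes the strong operator topology, and $A<B$ means $B-A\in\bP$. The Thompson metric
$$
\dT(A,B):=\min\{r\ge0:e^{-r}A\le B\le e^rA\}
$$
is complete on $\bP$ and induces the norm topology \cite{Th}. For $0<\eps<1$ put $\Sigma_\eps:=\{A:\eps I\le A\le\eps^{-1}I\}$.

Let $\cP$ be the set of Borel probability measures on $(\bP,\dT)$ carried by a separable set, and let $\cP^\infty$ consist of those carried by some $\Sigma_\eps$. Weak convergence in $\cP$ refers to $\dT$. It is metrized by the Prokhorov metric, and by Skorokhod's theorem it can be realized as almost sure convergence \cite[Chapter 11]{Du}. We say that $\mu_k\to\mu$ \emph{SOT-weakly} if all these measures are carried by one $\Sigma_\eps$ and converge weakly on the Polish space $(\Sigma_\eps,\mathrm{SOT})$.

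The stochastic order $\mu\le\nu$ means that $\int\phi\,d\mu\le\int\phi\,d\nu$ for all bounded continuous monotone $\phi\ge0$; see \cite{HLL}. It passes to weak limits, is preserved by continuous monotone maps, and is reversed by inversion. Push-forwards are written by substitution, as in $\alpha.\mu$, $\mu^{-1}$, $f(\mu)$ and $X\sigma\mu$. A \emph{random operator} $\rA$ is a separably valued measurable map from a probability space to $\bP$. It is \emph{bounded} if its law is in $\cP^\infty$. We write $M(\rA)$ for the value of $M$ at its law.

A Kubo-Ando mean $\sigma$ is monotone, congruence invariant and superadditive \cite{KA}. Its representing function $f$ is concave, and $f'>0$ unless $\sigma$ is the left trivial mean $\fl$, for which $f\equiv1$. Put
$$
\kappa(\sigma):=\inf_{x>0}\frac{xf'(x)}{f(x)}.
$$

\begin{definition}
Consider the following properties of a map $M:\cP^\infty\to\bP$, numbered as in \cite[Definition 2.5]{HL}.
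\begin{itemize}
\item[(i)] $\mu\le\nu$ implies $M(\mu)\le M(\nu)$.
\item[(ii)] $M(\alpha.\mu)=\alpha M(\mu)$ for $\alpha>0$.
\item[(iii)] If $\mu_1\le\mu_2\le\dots\le\mu$ or $\mu_1\ge\mu_2\ge\dots\ge\mu$, and $\mu_k\to\mu$ SOT-weakly, then $M(\mu_k)\to M(\mu)$ in SOT.
\item[(iv)] $M(\delta_I)=I$.
\end{itemize}
We call $M$ a \emph{mean} if it satisfies (i), (ii) and (iv), and an \emph{operator mean} if it also satisfies (iii). A mean is \emph{concave} if $M(\rB+\rC)\ge M(\rB)+M(\rC)$ for all finitely valued $\rB,\rC$. It is \emph{congruence invariant} if $M(S\mu S^*)=SM(\mu)S^*$ for all invertible $S$. Its \emph{adjoint} is the mean $M^*(\mu):=M(\mu^{-1})^{-1}$.
\end{definition}

Concavity is property (vii-1) of \cite{HL}. Property (iii) and congruence invariance pass to the adjoint. By (i) and (ii), for bounded $\rB,\rC$,
\begin{equation}\label{F-nonexp}
\dT(\rB,\rC)\le\delta\ \text{a.s.}\quad\implies\quad\dT(M(\rB),M(\rC))\le\delta.
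\end{equation}

For $\mu\in\cP$ and $c\ge1$ put
$$
[\mu]_c:=\bigl\{\nu\in\cP:c^{-1}.(I+\mu^{-1})^{-1}\le\nu\le c.(I+\mu)\bigr\}.
$$
This set is weakly closed, and inversion maps it onto $[\mu^{-1}]_c$. If $\nu\in[\mu]_c$, then $I+\nu\le(c+1).(I+\mu)$. Together with the same fact for inverses, this gives
\begin{equation}\label{F-trans}
\nu\in[\mu]_c\quad\implies\quad[\nu]_b\subset[\mu]_{b(c+1)}.
\end{equation}
A class of measures is \emph{solid} if, with each $\mu$, it contains all the sets $[\mu]_c$. A nonempty solid class contains $\cP^\infty$.

\begin{definition}\label{D-int}
Let $M$ be a mean. A measure $\mu\in\cP$ is \emph{$M$-integrable} if $M(\nu_k)$ converges in $(\bP,\dT)$ for every $c$ and every weakly convergent sequence $\nu_k\in\cP^\infty\cap[\mu]_c$. The class of such measures is denoted by $\cP_M$.
\end{definition}

The definition is modelled on Owari's maximal Lebesgue extension of a scalar monotone convex functional \cite{Ow}. Explicit descriptions of $\cP_M$ are given in Theorems \ref{T-cong} and \ref{T-derived}.

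For $n\ge2$ the function $\tau_n(x):=(nx+1)/(x+n)$ is operator monotone, takes values in $[1/n,n]$, and lies between $x$ and $1$. Hence $\tau_n(\mu)\in\cP^\infty\cap[\mu]_1$, and $\tau_n(\mu)\to\mu$ weakly.

\begin{prop}\label{P-ext}
The class $\cP_M$ is solid. The formula $M(\mu):=\lim_nM(\tau_n(\mu))$ defines a monotone homogeneous map $\cP_M\to\bP$ that agrees with the given one on $\cP^\infty\cap\cP_M$. It has the dominated convergence property
\begin{equation}\label{F-DC}
\mu\in\cP_M,\quad\nu_k\in[\mu]_c,\quad\nu_k\to\nu\ \text{weakly}\quad\implies\quad M(\nu_k)\to M(\nu)\ \text{in }\dT.
\end{equation}
Every solid class to which $M$ extends with this property is contained in $\cP_M$.
\end{prop}

\begin{proof}
Solidity follows from \eqref{F-trans}, and monotonicity from that of $\tau_n$. If the $\nu_k$ in \eqref{F-DC} are in $\cP^\infty$, interlace them with $\tau_k(\nu)\in[\mu]_{c+1}$. The resulting sequence converges weakly, which proves \eqref{F-DC} in this case. Constant sequences now give agreement with $M$, and the sequence $\alpha.\tau_k(\mu)$ gives homogeneity.

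For general $\nu_k$, choose $n_k$ so that $\nu_k':=\tau_{n_k}(\nu_k)$ is within $1/k$ of $\nu_k$ in the Prokhorov metric and $\dT(M(\nu_k'),M(\nu_k))<1/k$. Then apply the previous case to $\nu_k'\in[\mu]_{c+1}$. The last assertion is immediate from Definition \ref{D-int}.
\end{proof}

\begin{lemma}\label{L-dom}
If $\nu\in[\mu]_c$ and $c^{-1}I\le X\le cI$, then $X\sigma\nu\in[I\sigma\mu]_c$. Moreover, $X\sigma\mu\in\cP_M$ either for all $X\in\bP$ or for none.
\end{lemma}

\begin{proof}
Since $f$ is positive and concave, $f(1+x)\le1+f(x)$. Therefore
$$
X\sigma\nu\le(cI)\sigma\bigl(c.(I+\mu)\bigr)=c.f(I+\mu)\le c.(I+f(\mu)).
$$
The lower bound follows by applying this to the operator monotone function $1/f(1/x)$ and inverting. The second assertion follows from $c^{-1}(X\sigma A)\le I\sigma A\le c(X\sigma A)$ and solidity.
\end{proof}

Let $\Phi:\bP\to B(\cH)^+$ be continuous. We call $\Phi(A)$ \emph{weakly integrable} for $\mu$ if $\<\xi,\Phi(A)\xi\>$ is $\mu$-integrable for each $\xi\in\cH$. By the uniform boundedness principle, $\int_E\Phi\,d\mu$ is then a bounded operator for each Borel set $E$. If $\Phi$ is $\bP$-valued, then $\int\Phi\,d\mu\in\bP$. We call $\Phi(A)$ \emph{uniformly integrable} if these scalar functions, for $\|\xi\|=1$, form a uniformly integrable family. Equivalently, $\|\int_E\Phi\,d\mu\|\to0$ as $\mu(E)\to0$.

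Bochner integrability implies uniform integrability, which implies weak integrability. The three agree when $\dim\cH<\infty$ and differ otherwise. Indeed, let $Q_j$ be mutually orthogonal rank one projections, and give mass $2^{-j}$ to $\exp(2^jb_jQ_j)$. Then $|\log A|$ is weakly but not uniformly integrable for $b_j=1$, and uniformly but not Bochner integrable for $b_j=1/j$.

We write $\cA(\mu):=\int A\,d\mu(A)$ for the arithmetic mean, so that $\cA^*$ is the harmonic mean.

\begin{lemma}\label{L-UI}
Let $A$ be uniformly integrable for $\mu$, and fix $c$. Then $\|\bE[1_E\rB]\|\to0$ as $\Pr(E)\to0$, uniformly over all $\rB$ with law in $[\mu]_c$. If $\nu_k\to\nu$ weakly in $[\mu]_c$, then $\cA(\nu_k)\to\cA(\nu)$ in $\bP$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ and $R>0$, the function $B\mapsto(\<\xi,B\xi\>-R)^+$ is monotone. Hence
$$
\bE[1_E\<\xi,\rB\xi\>]\le R\Pr(E)+\int\bigl(c+c\<\xi,A\xi\>-R\bigr)^+\,d\mu(A).
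$$
The last integral tends to $0$ as $R\to\infty$, uniformly in $\xi$. For the second assertion take $\rB_k\to\rB$ a.s.\ with laws $\nu_k,\nu$, and split $\bE[\rB_k-\rB]$ according to whether $\|\rB_k-\rB\|>\delta$.
\end{proof}

\section{Deformed operator means}

Fix a mean $M$ and a Kubo-Ando mean $\sigma\ne\fl$ with representing function $f$. If $\mu\in\cP^\infty$, or if $I\sigma\mu\in\cP_M$, then by Lemma \ref{L-dom}
$$
F_\mu(X):=M(X\sigma\mu)
$$
defines a monotone self-map of $\bP$. Its fixed points are the solutions of \eqref{F-1.2}.

\begin{thm}\label{T-main}
Let $\mu\in\cP^\infty$ or $I\sigma\mu\in\cP_M$.
\begin{itemize}
\item[(1)] The equation $X=M(X\sigma\mu)$ has a solution $X_0\in\bP$.
\item[(2)] Assume at least one of the following:
\begin{itemize}
\item[(a)] $\mu\in\cP^\infty$;
\item[(b)] $M$ is concave;
\item[(c)] $\kappa(\sigma)>0$.
\end{itemize}
Then $X_0$ is unique, and
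$$
Y\le M(Y\sigma\mu)\implies Y\le X_0,\qquad Y\ge M(Y\sigma\mu)\implies Y\ge X_0.
$$
Moreover, $F_\mu^n(X)\to X_0$ in $\dT$ for every $X\in\bP$.
\item[(3)] The solution map $M_\sigma:\cP^\infty\to\bP$ is a mean. It inherits each of {\rm(iii)}, concavity and congruence invariance from $M$.
\item[(4)] If $I\sigma\mu\in\cP_M$ and {\rm(b)} or {\rm(c)} holds, then $\mu\in\cP_{M_\sigma}$ and $X_0=M_\sigma(\mu)$.
\end{itemize}
\end{thm}

\begin{remark}
Case (a) for operator means is \cite[Theorem 3.1]{HL}, to which the theorem adds convergence in norm. Condition (b) holds for every congruence invariant mean when $\dim\cH=\infty$ (Theorem \ref{T-cong}), and for every derived mean in any dimension. By (3) and (4), the deformation of a concave mean can be repeated, with the domain extended at each step.
\end{remark}

We need two lemmas. Call a map $F:\bP\to\bP$ \emph{strict} if it is monotone and $F(cX)<cF(X)$ for all $X\in\bP$ and $c>1$. The first lemma collects classical arguments: (1) is the Abian-Brown fixed point theorem \cite{AB}, and the comparison in (2) follows Krasnosel'ski\u\i\ \cite{Kr}.

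\begin{lemma}\label{L-fix}
Let $F:\bP\to\bP$ be monotone.
\begin{itemize}
\item[(1)] If $U\le V$, $U\le F(U)$ and $F(V)\le V$, then $F$ has a fixed point.
\item[(2)] If $F$ is strict, then $U\le F(U)$ and $F(V)\le V$ imply $U\le V$. So $F$ has at most one fixed point $X_0$. If it exists, then $F^n(X)\to X_0$ for all $X$.
\item[(3)] If $F_k,F$ are strict with fixed points $X_k,X_0$, and $F_k(X)\to F(X)$ in $\dT$ for each $X$, then $X_k\to X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The set $\{X:U\le X\le V,\ X\le F(X)\}$ contains $U$ and is mapped into itself by $F$. A chain in it has a supremum in $B(\cH)$, namely its SOT-limit, and by monotonicity of $F$ the supremum belongs to the set. Zorn's lemma gives a maximal element, which is a fixed point.

(2) Let $c$ be the least number with $U\le cV$. If $c>1$, then $U\le F(U)\le F(cV)<cV$, contradicting minimality.

A strict map is non-expansive for $\dT$, so $r_n:=\dT(F^n(X),X_0)$ decreases to some $r$. If $r>0$, strictness gives $\eta>0$ with $F(e^rX_0)\le e^{r-\eta}X_0$ and $F(e^{-r}X_0)\ge e^{\eta-r}X_0$. Then
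$$
F^{n+1}(X)\le F(e^{r_n}X_0)\le e^{r_n-r}F(e^rX_0)\le e^{r_n-\eta}X_0,
$$
and similarly $F^{n+1}(X)\ge e^{\eta-r_n}X_0$. Thus $r_{n+1}\le r_n-\eta$ for all $n$, which is impossible.

(3) Let $c>1$. Since $F(cX_0)<cX_0$ and $F(c^{-1}X_0)>c^{-1}X_0$, the same inequalities hold for $F_k$ when $k$ is large. By (2), $c^{-1}X_0\le X_k\le cX_0$.
\end{proof}

The second lemma replaces the uniform gap of \cite[Lemma 3.6]{HL}, which is no longer available.

\begin{lemma}\label{L-strict}
Let $M$ be concave.
\begin{itemize}
\item[(1)] $M(\rB+\rC)\ge M(\rB)+M(\rC)$ whenever the three laws are in $\cP_M$.
\item[(2)] Let $\rC$ have law in $\cP_M$, and let $u$ be a scalar random variable with $u_0\le u<1$ a.s.\ for a constant $u_0>0$. Then $M(u\rC)<M(\rC)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By separability there are finitely many disjoint events, of total probability at least $1-1/n$, on each of which $\rB$ and $\rC$ vary by at most $1/n$ in $\dT$. Let $(\rB_n,\rC_n)$ be one of the values of $(\rB,\rC)$ on each such event, and $(I,I)$ elsewhere. Then $\rB_n$, $\rC_n$ and $\rB_n+\rC_n$ converge in probability to $\rB$, $\rC$ and $\rB+\rC$. Each has its law in $[\nu]_e$, where $\nu$ is the law of its limit. Now use \eqref{F-DC}.

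(2) The events $E_n:=\{u>1-1/n\}$ have probability tending to $0$. Put $w_n:=1-\frac12 1_{E_n}$. By \eqref{F-DC} we can fix $n\ge2$ with $M(w_n\rC)\ge\frac34M(\rC)$. Put $\delta:=1/n$ and $v:=1-\delta+\delta1_{E_n}$. Then $u\le v$ and $v+2\delta w_n=1+\delta$, so (1) gives
$$
(1+\delta)M(\rC)\ge M(v\rC)+2\delta M(w_n\rC)\ge M(u\rC)+\tfrac32\delta M(\rC).
$$
Hence $M(u\rC)\le(1-\delta/2)M(\rC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $\rA$ have law $\mu$, and write $F=F_\mu$.

(1) If $\mu$ is carried by $\Sigma_\eps$, apply Lemma \ref{L-fix}\,(1) with $U=\eps I$ and $V=\eps^{-1}I$. Suppose instead that $I\sigma\mu\in\cP_M$. For $c\ge1$ the laws of $\frac12I+c^{-1}\rA$ and $(\frac12I+c^{-1}\rA^{-1})^{-1}$ lie in $[\mu]_2$. By Lemma \ref{L-dom} and \eqref{F-DC}, as $c\to\infty$,
\begin{align*}
c^{-1}F(cI)&=M(f(c^{-1}\rA))\le M\bigl(f(\tfrac12I+c^{-1}\rA)\bigr)\longrightarrow f(\tfrac12)I,\\
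cF(c^{-1}I)&=M(f(c\rA))\ge M\bigl(f((\tfrac12I+c^{-1}\rA^{-1})^{-1})\bigr)\longrightarrow f(2)I
\end{align*}
in norm. Since $f(\frac12)<1<f(2)$, the lemma applies with $U=c^{-1}I$ and $V=cI$ for large $c$.

(2) By Lemma \ref{L-fix}\,(2) it suffices to show that $F$ is strict. Fix $X$ and $c>1$, and put
$$
\theta(r):=\max\{f(x/c)/f(x):|\log x|\le r\},\qquad u:=\theta(\dT(X,\rA)).
$$
The function $\theta$ is continuous, and $1/c\le\theta<1$. Functional calculus of $X^{-1/2}\rA X^{-1/2}$ gives $X\sigma(c^{-1}\rA)\le u\,(X\sigma\rA)$. Therefore
$$
c^{-1}F(cX)=M(X\sigma(c^{-1}\rA))\le M(u\,(X\sigma\rA)).
$$
Under (a), $u$ is bounded by a constant less than $1$. Under (c), $u\le c^{-\kappa(\sigma)}$. In these two cases the right-hand side is $<F(X)$ by (i) and (ii). In the remaining case, $M$ is concave and $I\sigma\mu\in\cP_M$, and the same conclusion follows from Lemma \ref{L-strict}\,(2).

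(3) We argue as in \cite{HL}. If $\mu\le\nu$, then $X_0\le M(X_0\sigma\nu)$, so $M_\sigma(\mu)\le M_\sigma(\nu)$ by (2). Homogeneity, normalization and congruence invariance follow from uniqueness. If $M$ is concave, $X=M_\sigma(\rB)$ and $Y=M_\sigma(\rC)$ with $\rB,\rC$ finitely valued, then
$$
X+Y\le M(X\sigma\rB+Y\sigma\rC)\le M((X+Y)\sigma(\rB+\rC)).
$$
So $X+Y\le M_\sigma(\rB+\rC)$ by (2). That (iii) is inherited is \cite[Theorem 3.1\,(3)]{HL}.

(4) Let $\nu_k\in\cP^\infty\cap[\mu]_c$ converge weakly to $\nu$. By Lemma \ref{L-dom}, $I\sigma\nu\in\cP_M$, so $F_\nu$ is strict and has a fixed point. For each $X$, the measures $X\sigma\nu_k$ converge weakly to $X\sigma\nu$ inside one set $[I\sigma\mu]_{c'}$. Hence $F_{\nu_k}(X)\to F_\nu(X)$ by \eqref{F-DC}. By Lemma \ref{L-fix}\,(3), $M_\sigma(\nu_k)$ converges to the fixed point of $F_\nu$. Thus $\mu\in\cP_{M_\sigma}$, and the choice $\nu_k=\tau_k(\mu)$ gives $M_\sigma(\mu)=X_0$.
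\end{proof}

\section{Basic properties}

\subsection{Continuity in the strong operator topology}

The following was proved in \cite[Appendix A]{HL} for the arithmetic and harmonic means, and was asked there in general.

\begin{thm}\label{T-SOT}
Let $M$ be an operator mean. If $\mu_k\to\mu$ SOT-weakly, then $M(\mu_k)\to M(\mu)$ in SOT.
\end{thm}

The point is that an SOT-weakly convergent sequence lies below a decreasing sequence with the same limit.

\begin{lemma}\label{L-sand}
Let $\mu_k\to\mu$ SOT-weakly. There are a random operator $\rA$ with law $\mu$, operators $R_n\searrow0$ in SOT, and integer valued random variables $1\le N_1\le N_2\le\cdots$ tending a.s.\ to $\infty$, such that $\mu_k$ is at most the law of $\rA+R_{N_k}$.
\end{lemma}

\begin{proof}
Skorokhod's theorem on $(\Sigma_\eps,\mathrm{SOT})$ gives $\rA_k\to\rA$ a.s.\ in SOT. Closed norm balls are SOT-closed, so all norm Borel subsets of a closed norm separable set are SOT-Borel. Hence, after a change on a null set, $\rA_k$ and $\rA$ are random operators with laws $\mu_k$ and $\mu$.

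Take finite rank projections $P_n\nearrow I$ with $P_1=0$, and put
$$
R_n:=\frac2nI+\frac1\eps P_n^\perp,\qquad
N_k:=\max\Bigl\{n\le k:\sup_{j\ge k}\|(\rA_j-\rA)P_n\|\le\frac1n\Bigr\}.
$$
The $N_k$ are nondecreasing. They tend to $\infty$ because $\|(\rA_j-\rA)P_n\|\to0$ a.s.\ for each $n$. If $D=D^*$, $\|D\|\le1/\eps$ and $\|DP_n\|\le1/n$, then
$$
D=(DP_n+P_nDP_n^\perp)+P_n^\perp DP_n^\perp\le R_n.
$$
Thus $\rA_k\le\rA+R_{N_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-SOT}]
The laws of $\rA+R_{N_k}$ belong to $\cP^\infty$ and decrease to $\mu$ SOT-weakly. By (i) and (iii),
\begin{equation}\label{F-usc}
\limsup_k\<\xi,M(\mu_k)\xi\>\le\<\xi,M(\mu)\xi\>,\qquad\xi\in\cH.
\end{equation}
Put $X_k:=M(\mu_k)$ and $X:=M(\mu)$. Applying \eqref{F-usc} to $M^*$ and $\mu_k^{-1}$ gives the same inequality for $X_k^{-1}$ and $X^{-1}$. Hence
$$
\|X_k^{-1/2}(X_k-X)\xi\|^2=\<\xi,X_k\xi\>-2\<\xi,X\xi\>+\<X\xi,X_k^{-1}X\xi\>\longrightarrow0.
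$$
Since $X_k\in\Sigma_\eps$, it follows that $X_k\xi\to X\xi$.
\end{proof}

\subsection{Congruence invariant means}

\begin{thm}\label{T-cong}
Let $\dim\cH=\infty$, and let $M$ be a congruence invariant mean.
\begin{itemize}
\item[(1)] $M$ and $M^*$ are concave.
\item[(2)] If $A+A^{-1}$ is uniformly integrable for $\mu$, then $\mu\in\cP_M$.
\item[(3)] $M$ satisfies {\rm(iii)}.
\end{itemize}
\end{thm}

Part (1) is a version of the principle that monotonicity implies concavity \cite{HP}. For means that are given on all Hilbert spaces and respect direct sums, it is due to P\'alfia \cite{Pa2}. The main point for us is (2). The first lemma below uses a quasicentral approximate unit \cite{Ar}. The second adapts an averaging argument from the theory of law invariant risk measures \cite{JST,Sv}.

\begin{lemma}\label{L-WOT}
Let $M$ be a congruence invariant mean. For fixed weights $w_i$ write $M(A_1,\dots,A_n):=M(\sum_iw_i\delta_{A_i})$. If $A_i,B_{i,k}\in\bP$ and $B_{i,k}\to A_i$ in the weak operator topology, then
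$$
\limsup_k\<\xi,M(B_{1,k},\dots,B_{n,k})\xi\>\le\<\xi,M(A_1,\dots,A_n)\xi\>,\qquad\xi\in\cH.
$$
\end{lemma}

\begin{proof}
Put $S_i:=A_i^{1/2}$, $V_0:=\mathbb C\xi$ and $V_{l+1}:=V_l+\sum_iS_iV_l$. Let $P_l$ be the projection onto $V_l$, and put $Q_l:=P_l-P_{l-1}$ with $P_{-1}=0$. Then
$$
S_iP_l-P_lS_i=Q_{l+1}S_iQ_l-Q_lS_iQ_{l+1}.
$$
So the finite rank operator $T:=\frac1L\sum_{l=0}^{L-1}P_l$ satisfies $0\le T\le I$, $T\xi=\xi$ and $\|S_iT-TS_i\|\le2\|S_i\|/L$. It follows that $TA_iT$ is within $4\|A_i\|/L$ of $S_iT^2S_i\le A_i$.

Given $\rho>1$, fix $L$ with $TA_iT<\rho A_i$ for all $i$. Since $T$ has finite rank, $TB_{i,k}T<\rho A_i$ for all large $k$. For each such $k$ there is a $\delta>0$ such that $C:=T+\delta I$ satisfies $CB_{i,k}C\le\rho A_i$ for all $i$. Therefore
$$
CM(B_{1,k},\dots,B_{n,k})C\le\rho M(A_1,\dots,A_n).
$$
Evaluate at $\xi$, using $C\xi=(1+\delta)\xi$, and let $\rho\searrow1$.
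\end{proof}

\begin{lemma}\label{L-Jensen}
Let $M$ be concave, and let $\mu=\sum_j\lambda_j\mu_j$ be a finite convex combination of finitely supported probability measures. Then $M(\mu)\le M(\sum_j\lambda_j\delta_{\cA(\mu_j)})$.
\end{lemma}

\begin{proof}
Realize $\mu$ by $\rA(j,t)$, where $j$ has probability $\lambda_j$, $t$ is uniform on $\bR/\mathbb Z$, and $\rA(j,\cdot)$ is a step function with law $\mu_j$. Each translate $\rA(j,t+l/N)$ has law $\mu$. So $M(\mu)$ is at most the value of $M$ at $\frac1N\sum_{l=1}^N\rA(j,t+l/N)$. These averages converge uniformly to $\cA(\mu_j)$, and \eqref{F-nonexp} finishes the proof.
\end{proof}

\begin{lemma}\label{L-tail}
Let $M$ and $M^*$ be concave. Let $\rB,\rC$ be bounded, and let $E$ be an event outside which $\dT(\rB,\rC)\le\delta$. If $\Pr(\{\rB\in\Sigma_\eps\}\setminus E)>1/2$, then
\begin{equation}\label{F-tail}
\dT(M(\rB),M(\rC))\le\delta+\frac2\eps\Bigl(\bigl\|\bE[1_E(\rB+\rB^{-1})]\bigr\|+\bigl\|\bE[1_E(\rC+\rC^{-1})]\bigr\|\Bigr).
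\end{equation}
\end{lemma}

\begin{proof}
First let $\rB,\rC$ be finitely valued. By \eqref{F-nonexp} we may assume that $\delta=0$, so $\rB=\rC$ outside $E$. Write the law of $\rB$ as $\beta_0+\beta_1+\beta_2$, where $\beta_1$ is the contribution of $\{\rB\in\Sigma_\eps\}\setminus E$ and $\beta_2$ that of $E$. Let $q>1/2$ and $p$ be their masses, and put $\tilde\beta:=\beta_0+(1+p/q)\beta_1$.

Group each atom $w\delta_B$ of $\beta_1$ with $(w/q)\beta_2$, and leave the atoms of $\beta_0$ alone. Such a group has mass $w(1+p/q)$ and arithmetic mean
$$
\frac{B+q^{-1}\bE[1_E\rB]}{1+p/q}\le\Bigl(1+\frac2\eps\|\bE[1_E\rB]\|\Bigr)B.
$$
By Lemma \ref{L-Jensen}, $M(\rB)\le(1+\frac2\eps\|\bE[1_E\rB]\|)M(\tilde\beta)$. The same argument for $M^*$ and $\rB^{-1}$ bounds $M(\rB)^{-1}$, so
$$
\dT(M(\rB),M(\tilde\beta))\le\frac2\eps\|\bE[1_E(\rB+\rB^{-1})]\|.
$$
The measure $\tilde\beta$ is the same for $\rC$, and \eqref{F-tail} follows.

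Now let $\rB$ take values in $\Sigma_\gamma$. There are finitely valued $\rB_k^-\le\rB\le\rB_k^+$, with values in $\Sigma_{\gamma/e}$, that are within $2/k$ of $\rB$ outside an event $E_k$ of probability at most $1/k$. To obtain them, take a finitely valued $1/k$-approximation of $\rB$ outside $E_k$, multiply it by $e^{\pm1/k}$, and use $\gamma^{\mp1}I$ on $E_k$. The case already proved gives $\dT(M(\rB_k^-),M(\rB_k^+))\to0$, so
\begin{equation}\label{F-approx}
M(\rB_k^+)\longrightarrow M(\rB).
\end{equation}
Define $\rC_k^+$ and $E_k'$ likewise. Apply \eqref{F-tail} to $\rB_k^+,\rC_k^+$ with $E\cup E_k\cup E_k'$, $\delta+4/k$ and $\eps e^{-2/k}$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-cong}]
(1) Let $V$ be an isometry of $\cH$. There are unitaries $U_k$ that agree with $V$ on the first $k$ vectors of an orthonormal basis, and then $U_k\to V$ in SOT. For finitely valued $\rA$ we have $U_k^*M(\rA)U_k=M(U_k^*\rA U_k)$, so Lemma \ref{L-WOT} gives
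\begin{equation}\label{F-iso}
V^*M(\rA)V\le M(V^*\rA V).
\end{equation}
The same holds for $M^*$.

Take isometries $V_1,V_2$ with $V_1V_1^*+V_2V_2^*=I$. For finitely valued $\rB_1,\rB_2$ put $\rA:=V_1\rB_1V_1^*+V_2\rB_2V_2^*$. Its values commute with the unitary $V_1V_1^*-V_2V_2^*$, hence so does $M(\rA)$. Thus $M(\rA)=V_1Z_1V_1^*+V_2Z_2V_2^*$ with $Z_i\in\bP$. By \eqref{F-iso} for $M^*$, $\rA^{-1}$ and $V_i$, we have $Z_i^{-1}\le M(\rB_i)^{-1}$. Now \eqref{F-iso} with $V=(V_1+V_2)/\sqrt2$ gives
$$
M(\rB_1)+M(\rB_2)\le Z_1+Z_2\le M(\rB_1+\rB_2).
$$
So $M$ is concave, and the same argument applies to $M^*$.

(2) Let $\nu_k\in\cP^\infty\cap[\mu]_c$ converge weakly, and realize them by $\rB_k\to\rB$ a.s. Choose $\eps$ with $\Pr(\rB\in\Sigma_{2\eps})>3/4$. For $\delta>0$ and large $k,l$, apply Lemma \ref{L-tail} to $\rB_k,\rB_l$ with $E=\{\dT(\rB_k,\rB_l)>\delta\}$. As $k,l\to\infty$ we have $\Pr(E)\to0$, and the expectations in \eqref{F-tail} tend to $0$ by Lemma \ref{L-UI} for $\mu$ and $\mu^{-1}$. So $M(\nu_k)$ is a Cauchy sequence in $(\bP,\dT)$.

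(3) Let $\mu_k\to\mu$ SOT-weakly, and use the notation of Lemma \ref{L-sand}. For fixed $n$, $M(\mu_k)\le M(\rA+R_{\min\{N_k,n\}})$. By (2) and \eqref{F-DC}, the right-hand side tends to $M(\rA+R_n)$. Hence, for every finitely valued $\rA'\ge\rA$,
$$
\limsup_k\<\xi,M(\mu_k)\xi\>\le\<\xi,M(\rA'+R_n)\xi\>.
$$
Let $n\to\infty$ using Lemma \ref{L-WOT}, and then let $\rA'$ approach $\rA$ as in \eqref{F-approx}. This proves \eqref{F-usc} for $M$, and likewise for $M^*$. The proof of Theorem \ref{T-SOT} now gives $M(\mu_k)\to M(\mu)$ in SOT.
\end{proof}

Combining Theorems \ref{T-main} and \ref{T-cong} gives a criterion that does not depend on $M$.

\begin{cor}
Let $\dim\cH=\infty$, let $M$ be a congruence invariant mean, and let $\sigma\ne\fl$. All conclusions of Theorem \ref{T-main} hold whenever
$$
\int_\bP\bigl(\|f(A)\|+\|f(A)^{-1}\|\bigr)\,d\mu(A)<\infty.
$$
In particular, they hold for every $\mu\in\cP$ if $f(0+)>0$ and $f(\infty)<\infty$.
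\end{cor}

Monotone continuity also persists for unbounded measures. The next result applies, for instance, to $M$ and $M_\sigma$ in the corollary.

\begin{prop}
Let $M$ be an operator mean with $M$ and $M^*$ concave, and let $\mu\in\cP_M$. If $\rA_k,\rA$ have laws in $[\mu]_c$, and $\rA_k\searrow\rA$ or $\rA_k\nearrow\rA$ a.s.\ in SOT, then $M(\rA_k)\to M(\rA)$ in SOT.
\end{prop}

\begin{proof}
Passing to $M^*$ if necessary, assume $\rA_k\searrow\rA$. Put $E_n:=\{\|\rA_1\|>n\}$ and $\rZ_n:=\rA+n^{-1}I+1_{E_n}\rA_1$. By \eqref{F-DC}, $M(\rZ_n)\to M(\rA)$. So it suffices to show that $\lim_kM(\rA_k)\le M(\rZ_n)$ for each $n$.

Fix $n$, and put $\rR_k:=(1-1_{E_n})(\rA_k-\rA)$ and $s:=1/(2n^2)$. Then $\rA_k\le\rZ_n+\rR_k$ and $\rZ_n-s\rR_k\ge I/(2n)$. All the laws involved are in $\cP_M$ by solidity, so Lemma \ref{L-strict}\,(1) gives
$$
sM(\rA_k)+M(\rZ_n-s\rR_k)\le(1+s)M(\rZ_n).
$$
Let $\phi_b(x):=bx/(b+x)$ for $b\ge1$. By (iii),
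$$
M(\rZ_n-s\rR_k)\ge M(\phi_b(\rZ_n-s\rR_k))\longrightarrow M(\phi_b(\rZ_n))\quad\text{in SOT}
$$
as $k\to\infty$. By \eqref{F-DC}, $M(\phi_b(\rZ_n))\to M(\rZ_n)$ as $b\to\infty$. The claim follows.
\end{proof}

\section{Examples}

\subsection{Generalized Karcher means}

Let $g$ be a non-constant operator monotone function on $(0,\infty)$ with $g(1)=0$. Call $g$ \emph{exceptional} if $g$ or $-g(1/x)$ has the three properties
\begin{equation}\label{F-exc}
g(0+)>-\infty,\qquad g(\infty)=\infty,\qquad\limsup_{x\to\infty}\frac{g(x/c)}{g(x)}=1\ \text{ for all }c>1.
\end{equation}
The functions $\log x$ and $(x^r-1)/r$, $0<|r|\le1$, are not exceptional. The function $\log_2(1+x)-1$ is.

\begin{thm}\label{T-Karcher}
Let $|g(A)|$ be weakly integrable for $\mu\in\cP$.
\begin{itemize}
\item[(1)] The integral in \eqref{F-1.1} exists weakly for every $X\in\bP$, and \eqref{F-1.1} has at most one solution.
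\item[(2)] A solution exists if $g$ is not exceptional, or if $|g(A)|$ is uniformly integrable.
\end{itemize}
If $g$ is exceptional and $\dim\cH=\infty$, then there is a $\mu$ for which $|g(A)|$ is weakly integrable and \eqref{F-1.1} has no solution.
\end{thm}

In particular, the Karcher equation has a unique solution as soon as
$$
\int_\bP\<\xi,|\log A|\,\xi\>\,d\mu(A)<\infty\qquad\text{for all }\xi\in\cH.
$$
In infinite dimensions both conditions in (2) go beyond the Bochner condition of \cite{LP2,LeP}. The proof rewrites \eqref{F-1.1} as a fixed point equation involving the geometric mean $\#$. An iteration of a similar shape was used for matrices by Zhang \cite{Zh}.

\begin{proof}
(1) By L\"owner's theorem, $g(x)=\int_{[0,1]}\frac{x-1}{(1-t)x+t}\,dm(t)$ for a finite positive measure $m$. Rescaling $g$, we may assume that $m$ has mass $1/2$. The functions
$$
h_1(x):=1+\int_{[1/2,1]}\frac{x-1}{(1-t)x+t}\,dm(t),\qquad
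h_2(x):=1+\int_{[0,1/2)}\frac{x-1}{tx+1-t}\,dm(t)
$$
are operator monotone, and they are positive because the integrands exceed $-2$. They represent Kubo-Ando means $\sigma_1,\sigma_2$, not both equal to $\fl$, and
$$
g(x)=h_1(x)-h_2(1/x),\qquad h_1(x)+h_2(1/x)\le|g(x)|+2.
$$
If $c^{-1}I\le X\le cI$, then $X\sigma_1A\le ch_1(A)$ and $X^{-1}\sigma_2A^{-1}\le ch_2(A^{-1})$. So we can define a monotone map by
\begin{equation}\label{F-G}
G_\mu(X):=\cA(X\sigma_1\mu)\,\#\,\cA(X^{-1}\sigma_2\mu^{-1})^{-1}.
\end{equation}
We have $X^{-1/2}G_\mu(X)X^{-1/2}=H\#K^{-1}$, where
$$
H:=\int h_1(X^{-1/2}AX^{-1/2})\,d\mu(A),\qquad K:=\int h_2(X^{1/2}A^{-1}X^{1/2})\,d\mu(A).
$$
The integral in \eqref{F-1.1} is $H-K$. Now $H\#K^{-1}=I$ if and only if $H=K$, so the solutions of \eqref{F-1.1} are the fixed points of $G_\mu$. Moreover, $H\le K$ implies $G_\mu(X)\le X$, and $H\ge K$ implies $G_\mu(X)\ge X$.

Replace $X$ by $cX$ with $c>1$. Each of the two arguments of $\#$ in \eqref{F-G} is then at most $c$ times its former value. For the $i$th argument the inequality is strict if $\sigma_i\ne\fl$, since the integral of a $\bP$-valued function lies in $\bP$. As $(\alpha B)\#(\beta C)=\sqrt{\alpha\beta}\,(B\#C)$, the map $G_\mu$ is strict. Lemma \ref{L-fix}\,(2) gives uniqueness.

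(2) By Lemma \ref{L-fix}\,(1) it suffices to show that $\int g(A/c)\,d\mu\le0\le\int g(cA)\,d\mu$ for some $c>1$. The second inequality is the first for $-g(1/x)$ and $\mu^{-1}$, and both persist when $c$ is increased. So we prove the first. With $E:=\bP\setminus\Sigma_\eps$,
$$
\int g(A/c)\,d\mu\le\mu(\Sigma_\eps)\,g\Bigl(\frac1{c\eps}\Bigr)I+\int_Eg(A/c)\,d\mu.
$$
As $c\to\infty$, $g(1/(c\eps))\to g(0+)\in[-\infty,0)$. Also $g(A/c)\le|g(A)|$. This settles the case $g(0+)=-\infty$. Taking $\eps$ small, it also settles the uniformly integrable case, which includes that of bounded $g$.

In the remaining case, the third property in \eqref{F-exc} fails. So there are $b>1$, $\theta\in(0,1)$ and $x_0>1$ with $g(x/b)\le\theta g(x)$ for $x\ge x_0$. Iteration gives $g(x/b^n)\le\theta^n|g(x)|+g(x_0)$ for all $x>0$. Hence
$$
\int_Eg(A/b^n)\,d\mu\le\theta^n\int|g(A)|\,d\mu+\mu(E)g(x_0)I,
$$
and it remains to take $\eps$ small and $n$ large.

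For the last assertion we may assume, after inversion, that $g$ satisfies \eqref{F-exc}. Put $\gamma:=|g(0+)|$. Choose $a_j>1$ with $p_j:=4\gamma/g(a_j)\le2^{-j}$ and $g(a_j/j)\ge g(a_j)/2$. Let $Q_j$ be mutually orthogonal rank one projections. Give mass $p_j$ to $A_j:=I+(a_j-1)Q_j$ and the remaining mass to $I$. Then $\int|g(A)|\,d\mu=4\gamma\sum_jQ_j$ is bounded.

Suppose that $X$ solves \eqref{F-1.1}, and take $j\ge\|X\|$. Since $g\ge-\gamma$, we get $p_jg(X^{-1/2}A_jX^{-1/2})\le\gamma I$. But $\|X^{-1/2}A_jX^{-1/2}\|\ge a_j/j$ and $p_jg(a_j/j)\ge2\gamma$, a contradiction.
\end{proof}

For $\mu\in\cP^\infty$ the solution $\Lambda_g(\mu)$ is the generalized Karcher mean of \cite{Pa}. It is a concave, congruence invariant mean. This follows from \eqref{F-G} as in Theorem \ref{T-main}\,(3), because Kubo-Ando means and the harmonic mean are superadditive. The functions $x-1$, $1-1/x$ and $\log x$ give $\cA$, $\cA^*$ and the Karcher mean.

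\subsection{Derived means}

Let $\fD$ be the smallest class of means that contains all $\Lambda_g$ and is closed under deformation $M\mapsto M_\sigma$, $\sigma\ne\fl$, and under composition
$$
M(\mu):=M_0\Bigl(\sum_{j=1}^nw_j\delta_{M_j(\mu)}\Bigr),\qquad w_j>0,\quad\sum_jw_j=1.
$$
It contains the derived operator means of \cite[Definition 6.1]{HL}. Both operations preserve concavity, so all its members are concave. Following a construction of $M\in\fD$, define a non-constant operator monotone function $g_M$ with $g_M(1)=0$ by
$$
g_{\Lambda_g}:=g,\qquad g_{M_\sigma}:=g_M\circ f,\qquad g_M:=\sum_{j=1}^ng_{M_j}\ \text{ for a composition}.
$$

\begin{thm}\label{T-derived}
Let $M\in\fD$. Then $\mu\in\cP_M$ if and only if $|g_M(A)|$ is uniformly integrable for $\mu$. Consequently, for every $\sigma\ne\fl$,
$$
\cP_{M_\sigma}=\{\mu\in\cP:I\sigma\mu\in\cP_M\}.
$$
\end{thm}

\begin{proof}
We prove sufficiency by induction on the construction. For $M=\Lambda_g$, the operators $h_1(A)$ and $h_2(A^{-1})$ are uniformly integrable. Let $\nu_k\in\cP^\infty\cap[\mu]_c$ converge weakly to $\nu$. By Lemmas \ref{L-dom} and \ref{L-UI}, $|g(A)|$ is uniformly integrable for $\nu$, and $G_{\nu_k}(X)\to G_\nu(X)$ for each $X$. By Theorem \ref{T-Karcher} and Lemma \ref{L-fix}\,(3), $\Lambda_g(\nu_k)$ converges. For a deformation, use Theorem \ref{T-main}\,(4). For a composition, $|g_M|=\sum_j|g_{M_j}|$, so each $M_j(\nu_k)$ converges, and so does $M(\nu_k)$ by \eqref{F-nonexp}.

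For necessity we prove the following claim by induction: if $\rB_k\ge I$ are bounded and $X_k:=M(\rB_k)\to I$, then $\bE g_M(\rB_k)\to0$ in norm. Note that $X_k\ge I$.

For $M=\Lambda_g$, put $H_k:=\bE h_1(\rB_k)\ge I$ and $K_k:=\bE h_2(\rB_k^{-1})\le I$. By \eqref{F-G}, $X_k\ge H_k\#K_k^{-1}$, so $X_k$ dominates both $H_k^{1/2}$ and $K_k^{-1/2}$. Hence $\bE g(\rB_k)=H_k-K_k\to0$.

For $M=N_\sigma$ we have $I\le N(f(\rB_k))\le N(X_k\sigma\rB_k)=X_k$, and the claim for $N$ applies to $f(\rB_k)$.

For a composition, the claim for $M_0$ gives $\sum_jw_jg_{M_0}(M_j(\rB_k))\to0$. The terms are positive and $g_{M_0}$ is strictly increasing, so $M_j(\rB_k)\to I$ for each $j$. Now the claim for $M_j$ applies. This proves the claim, and reversing all inequalities proves it for $\rB_k\le I$.

Let $\mu\in\cP_M$, and let $E_k$ be $\dT$-bounded Borel sets with $\mu(E_k)\to0$. On $(\bP,\mu)$ the random operators $I+1_{E_k}A$ and $(I+1_{E_k}A^{-1})^{-1}$ are bounded. Their laws lie in $[\mu]_1$ and tend to $\delta_I$, so the claim applies to both by \eqref{F-DC}. Since
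$$
|g_M(x)|\le g_M(1+x)-g_M\bigl((1+x^{-1})^{-1}\bigr),
$$
we get $\|\int_{E_k}|g_M(A)|\,d\mu\|\to0$. Monotone convergence removes the boundedness of $E_k$.
\end{proof}

\begin{remark}
For a derived mean $M$, Theorem \ref{T-main} therefore covers every $M_\sigma$-integrable measure. Since $|\log f(x)|\le|\log x|$, every mean built from the Karcher mean by deformation and composition is defined on all measures with $\int\dT(I,A)\,d\mu(A)<\infty$. Also, $\cP_\cA\cap\cP_{\cA^*}$ is exactly the class in Theorem \ref{T-cong}\,(2). So that class is the largest one common to all congruence invariant means.
\end{remark}

\section{Counterexamples}

We first show that condition (c) of Theorem \ref{T-main} is necessary for uniqueness to hold for all $M$. It fails, for example, when $\sigma$ is the arithmetic or the harmonic mean.

\begin{thm}
Let $\sigma\ne\fl$ and $\kappa(\sigma)=0$. On any $\cH$ there are an operator mean $M$ with $\cP_M=\cP$ and a measure $\mu\in\cP$ such that \eqref{F-1.2} has a continuum of solutions.
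\end{thm}

\begin{proof}
Put $\phi(t):=\log f(e^t)$, so that $\phi'>0$ and $\inf\phi'=0$. Choose distinct $t_j$ with $t_1=-1$, $t_2=0$ and $\phi'(t_j)\to0$. By concavity of $f$,
$$
0<d_j:=\phi(t_j+1)-\phi(t_j)\le(e-1)\phi'(t_j)\longrightarrow0.
$$
Let $\mathbf t$ take the values $t_j$ with arbitrary positive probabilities. For each $j$ choose a nondegenerate compact interval $J_j\subset(0,1)$ on which the quantile function of $\mathbf t$ equals $t_j$.

For a probability measure $\lambda$ on $\bR$, let $m_j(\lambda)$ be the average of its quantile function over $J_j$. Each $m_j$ is monotone, weakly continuous, and commutes with translations. Also $m_1\le m_2$. Define
$$
N(\lambda):=\sup_{n\ge1}\Bigl[\min_{j\le n}\bigl(m_j(\lambda)-\phi(t_j)\bigr)-d_n\Bigr],\qquad m:=\max\{m_1,\min\{N,m_2\}\}.
$$
Restricting the supremum to $n\le L$ changes it by at most $d_L$. So $N$ and $m$ are weakly continuous. They are also monotone and commute with translations, and $m(\delta_0)=0$.

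Fix a unit vector $\xi$. For $\nu\in\cP$ put $M(\nu):=e^{m(\lambda)}I$, where $\lambda$ is the law of $\log\<\xi,A\xi\>$ under $\nu$. Then $M$ is an operator mean. It is weakly continuous on all of $\cP$, so $\cP_M=\cP$.

Let $\mu$ be the law of $e^{\mathbf t}I$. For $s\in[0,1]$ let $\lambda_s$ be the law of $\phi(\mathbf t+s)$. Then $m_j(\lambda_s)=\phi(t_j+s)\in[\phi(t_j),\phi(t_j)+d_j]$. So the $n$th term in $N(\lambda_s)$ lies in $[-d_n,0]$, and $N(\lambda_s)=0$. Since $m_1(\lambda_s)\le0\le m_2(\lambda_s)$, we get $m(\lambda_s)=0$. Therefore
$$
M((e^{-s}I)\sigma\mu)=e^{-s+m(\lambda_s)}I=e^{-s}I,\qquad0\le s\le1.\qedhere
$$
\end{proof}

The probabilities of the $t_j$ were arbitrary, so no moment condition on $\mu$ restores uniqueness. When $\dim\cH=1$ this $M$ is congruence invariant, so the hypothesis on the dimension in Theorem \ref{T-cong} cannot be dropped.

Existence needs $M$-integrability, even when $M$ is concave and $I\sigma\mu$ has bounded support.

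\begin{example}
Let $(e_j)_{j\ge1}$ be an orthonormal basis, with rank one projections $Q_j$, and put
$$
M(\nu):=\sum_{j\ge1}\Bigl(\int\<e_j,Ae_j\>^{-j}\,d\nu(A)\Bigr)^{-1/j}Q_j,\qquad\nu\in\cP^\infty.
$$
This is a concave operator mean. Let $X\sigma A=(X+A)/2$, and let $\mu$ be the law of $tI$ with $t$ uniform on $(0,1)$. Then $X\sigma\mu\in\cP^\infty$ for all $X$. A solution of \eqref{F-1.2} would be diagonal, with entries $x_j\ge\eps>0$, and we would have
$$
2=\Bigl(\int_0^1(1+t/x_j)^{-j}\,dt\Bigr)^{-1/j}\le\Bigl(\int_0^1(1+t/\eps)^{-j}\,dt\Bigr)^{-1/j}\longrightarrow1
$$
as $j\to\infty$. So there is no solution.
\end{example}

Nor can the norm in Definition \ref{D-int} be replaced by SOT. For $M=\cA$ this would amount to weak integrability, and Theorem \ref{T-Karcher} shows that existence then fails for $f(x)=\log_2(1+x)$.

\begin{problem}
Let $\dim\cH=\infty$, and let $M$ be a congruence invariant mean. Does \eqref{F-1.2} still have at most one solution if the convergence in Definition \ref{D-int} is required only in SOT? Does $\mu\in\cP_{M_\sigma}$ always imply $I\sigma\mu\in\cP_M$? We have proved the first statement for $M=\cA$, and for the integral equations \eqref{F-1.1} in general, and the second for $M\in\fD$.
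\end{problem}

\end{document}
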